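# Equivariant self-maps and cohomology of hyperpolar manifolds

Claude

*Autonomous unpublished manuscript*

**Abstract.** Püttmann constructed equivariant self-maps of cohomogeneity one manifolds with closed normal geodesics and computed their degrees and Lefschetz numbers. We extend his theorem to all hyperpolar actions, of any cohomogeneity and with sections that need not be closed. We determine exactly which hyperpolar or spherical polar manifolds have an equivariant self-map of degree other than $0,\pm1$. In cohomogeneity one with odd codimensions, we find all nonzero equivariant degrees. We also prove that every hyperpolar action of a compact connected group is Cohen–Macaulay. This gives the eigenvalues of our maps on cohomology when some isotropy group has maximal rank.

## 1. Introduction

Throughout, a compact Lie group $G$ acts isometrically on a closed connected oriented Riemannian manifold $M$. Cohomology has real coefficients. Maps are continuous; every equivariant map is equivariantly homotopic to a smooth one [Br, VI.4].

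The action is *polar* if it has a *section*: a complete connected immersed submanifold that meets all orbits, always orthogonally. It is *hyperpolar* if the section is flat, and *spherical polar* if the section has dimension at least two and constant positive curvature. Cohomogeneity one actions are hyperpolar, and their sections are the normal geodesics.

### Previous results

Suppose that $M/G$ is an interval, $H$ is a principal isotropy group, and the Weyl group $W$ is finite. Püttmann [P1, Theorem 1] constructed equivariant maps $\psi_k$ for $k\equiv1 \pmod{|W|}$. If both non-principal orbits have odd codimension, then
$$\deg\psi_k=k,\qquad L(\psi_k)=(1-k)\chi(G/H)/|W|.$$
Otherwise $\deg\psi_k=1$ and $L(\psi_k)=\chi(M)$. Under an extra isotropy condition, the maps also exist for $k\equiv 1\pmod{|W|/2}$.

Püttmann and Siffert [PS] state this last condition in a slightly weaker form, and the construction is used for harmonic maps in [PS, Si]. In higher cohomogeneity, the classical examples are the power maps of compact Lie groups [Ho] and symmetric spaces [Ar]. I know of no previous general theorem in higher cohomogeneity, and of no converse to Püttmann's theorem.

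For connected $G$, an action is *Cohen–Macaulay* if $H_G^*(M)$ is a Cohen–Macaulay module over $H^*(BG)$. Goertsches and Mare [GM] proved this property in cohomogeneity one. Goertsches, Hagh Shenas Noshari and Mare [GHM] proved it for hyperpolar actions on symmetric spaces of compact type, using Kollross' classification. It fails for general actions of cohomogeneity two [GM].

### New results

Let $r$ be the cohomogeneity, $H$ a principal isotropy group, $T$ a maximal torus of $G$, and $b$ the largest rank of an isotropy group. Put
$$\rho=r+\operatorname{rank}H-b,\qquad \beta_j=\dim H^j(M^T).$$
For polar actions $\rho\ge0$, by Lemma 3 below.

**Theorem A.** *For every hyperpolar action there are an integer $N\ge1$ and equivariant maps $\psi_k:M\to M$, for all $k\equiv1\pmod N$, such that $\psi_k\psi_l=\psi_{kl}$ and*
$$\deg\psi_k=k^{\rho},\qquad L(\psi_k)=\sum_j\beta_j(-k)^j .$$

Here $0^0=1$. Theorem A contains Püttmann's Theorem 1 (see the end of §3). For conjugation on a connected group $G$ it gives Hopf's degree $k^{\operatorname{rank}G}$. For the isotropy action on a compact symmetric space $U/K$, the exponent is $\operatorname{rank}U-\operatorname{rank}K$.

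**Theorem B.** *If the action is polar and $\rho=0$, then every equivariant self-map has degree $0$ or $\pm1$. A hyperpolar or spherical polar manifold has an equivariant self-map with $|\deg|\ge2$ if and only if $\rho>0$.*

Thus the parity condition in Püttmann's theorem is an obstruction for all equivariant maps. When it is satisfied, we can list the degrees.

Let $M/G=[0,1]$. Let $\sigma:\mathbb R\to M$ be a normal geodesic that meets the non-principal orbits at the integers, and let $H$ be its pointwise stabilizer. Put $K_i=G_{\sigma(i)}$ and $\Gamma=N_G(H)/H$. Let $w_a\in\Gamma$ be the reflection of $\sigma$ at $a\in\mathbb Z$, and let $\ell$ be the order of $w_1w_0$ in the finite group $\pi_0\Gamma$. For $n\in\Gamma$, let $\varepsilon(n)=\pm1$ be the degree of right translation by $n$ on $G/H$.

**Theorem C.** *Let $G$ be connected, let $M/G=[0,1]$, and let both non-principal orbits have odd codimension. The nonzero degrees of equivariant self-maps are exactly the nonzero elements of*
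$$D=\{\varepsilon(n_0)(a_1-a_0)\;:\;a_i\in\mathbb Z,\ n_i\in\Gamma,\ n_0\Gamma^0=n_1\Gamma^0,\ K_i\text{ fixes }n_i\sigma(a_i)\ (i=0,1)\}.$$
*The set $D$ is a union of residue classes modulo $2\ell$, all prime to $\ell$. The degrees of the equivariant maps that restrict to the identity on both non-principal orbits form exactly the set $1+2\ell\mathbb Z$.*

If $W$ is finite, then $2\ell$ divides $|W|$.

**Theorem D.** *Let $G$ be connected and the action polar, with sections of nonnegative curvature operator. Then $H_G^*(M)$ is Cohen–Macaulay of dimension $b$. In particular, this holds for all hyperpolar and all spherical polar actions.*

*If moreover $b=\operatorname{rank}G$, then $H^*_G(M)$ is free and $\dim H^*(M)=\sum\beta_j$. In the hyperpolar case, $\psi_k$ then acts on $H^*(M)$ with characteristic polynomial $\prod_j(z-k^j)^{\beta_j}$.*

The Cohen–Macaulay statement also holds for nonorientable $M$ (see the end of §6). It therefore contains the main theorems of [GM] and [GHM]. Its proof uses no classification.

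For $r\ge2$, I do not determine the best modulus $N$ or the full set of degrees.

## 2. Strata and fixed sets of polar actions

Let the action be polar, and let $\sigma:V\to M$ be the universal cover of a section. Write $K_x=G_{\sigma(x)}$, and let $\nu_x$ be the normal space to the orbit at $\sigma(x)$. We regard $T_xV$ as a subspace of $\nu_x$.

Let $\Pi$ be the group of isometries $\varphi$ of $V$ for which there is $n\in G$ with $n\sigma=\sigma\varphi$. It consists of the lifts of elements of the polar group. We use the following standard facts [GZ, §1].

* **(P1)** The immersion $\sigma$ is totally geodesic. The pointwise stabilizer of $\sigma(V)$ is a principal isotropy group $H$. The group $\Pi$ acts properly discontinuously, and $V/\Pi\to M/G$ is an isometry.
* **(P2)** The representations of $K_x$ and $K_x^0$ on $\nu_x$ are polar with section $T_xV$. The map $T_xV/\Pi_x\to\nu_x/K_x$ is an isometry.

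The rule $\varphi\mapsto nH$ defines a homomorphism $\theta:\Pi\to\Gamma=N_G(H)/H$. The group $\Gamma$ acts on $M^H$, and $\sigma\varphi=\theta(\varphi)\sigma$.

Let $E_x$ be the component of $\operatorname{Fix}(\Pi_x)$ through $x$. We call these complete totally geodesic submanifolds *strata*. For a stratum $E$, let $\Pi_E$ and $\Pi(E)$ be its pointwise and setwise stabilizers in $\Pi$. Let $K_E\subset G$ be the pointwise stabilizer of $\sigma(E)$.

If $E$ meets a small ball about $x$, then $\Pi_E\subset\Pi_x$, so $x\in E$ and $E_x\subset E$. Hence the strata form a locally finite family. As $V/\Pi$ is compact, there are finitely many strata modulo $\Pi$, and each $E/\Pi(E)$ is compact.

**Lemma 1.** *We have $\nu_x^{K_x}=T_xE_x$ and $K_x=K_{E_x}$.*

*Proof.* Every orbit meets $T_xV$, so a $K_x$-fixed vector lies in $T_xV$. It is then fixed by $\Pi_x$. Conversely, let $\Pi_x$ fix $v\in T_xV$. By (P2), the orbits of $v$ and $-v$ have distance $2|v|$. Thus $|gv+v|\ge2|v|$ for all $g\in K_x$, which forces $gv=v$. Exponentiating gives the second claim. ∎

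**Lemma 2.** *Let $f:V\to M^H$ satisfy $f\varphi=\theta(\varphi)f$ for all $\varphi\in\Pi$, and $f(E)\subset M^{K_E}$ for all strata $E$. Then $g\sigma(x)\mapsto gf(x)$ is an equivariant self-map of $M$.*

*Proof.* Suppose $g\sigma(y)=g'\sigma(x)$. By (P1), $x=\varphi y$ for some $\varphi\in\Pi$. If $n$ represents $\theta(\varphi)$, then $g=g'hn$ with $h\in K_x=K_{E_x}$. So $gf(y)=g'hf(x)=g'f(x)$, and the map is well defined. It is continuous because $G\times B\to M$ is a quotient map for a large compact ball $B\subset V$. ∎

The next lemma is closely related to Püttmann's work on the homogeneity rank [P2].

**Lemma 3.** *Let $S\subset G$ be a torus of dimension $b$, let $Z$ be the identity component of its centralizer, and let $F$ be a component of $M^S$. After conjugating $(S,F)$ by an element of $G$, there is a stratum $E$ with $S\subset K_E$ such that*
$$q:Z/S\times E\to F,\qquad q(zS,y)=z\sigma(y),$$
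*is a Riemannian covering for a suitable $Z$-invariant metric on $F$. Moreover, $\dim E=\rho$.*

*Proof.* Choose a point of $F$ whose isotropy group has the smallest dimension and, subject to that, the fewest components. After conjugation this point is $\sigma(x)$. Put $K=K_x$ and $E=E_x$.

For small $u\in\nu_x^S$, the point $\exp u$ lies in $F$ and has isotropy group $K_u\subset K$. By minimality $K_u=K$. Hence $\nu_x^S=\nu_x^K=T_xE$.

The torus $S$ is maximal in every isotropy group containing it. So $Z/S$ acts on $F$ with finite isotropy groups, and $(\mathfrak g/\mathfrak k)^S=\mathfrak z/\mathfrak s$. It follows that $\dim F=\dim Z/S+\dim E$.

Fix a bi-invariant metric on $Z/S$. Use it along the $Z$-orbits of $F$, and keep the given metric on their orthogonal complements. Since $\sigma$ is orthogonal to the orbits, $q$ is now a local isometry from a complete manifold. Hence it is a covering.

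We prove $\dim E=\rho$ by induction on $\dim M$. Write $\nu_x=T_xE\oplus\nu'$. If $\nu'=0$, then $K=H$ and $\dim E=r=\rho$.

Otherwise $K^0$ acts polarly on the unit sphere of $\nu'$. This action has cohomogeneity $r-\dim E-1$, and its principal isotropy groups have the same rank as $H$. The torus $S$ has no fixed point on the sphere, but the identity component $S'$ of the kernel of a weight does. So the largest isotropy rank is $b-1$.

The fixed set of $S'$ is an odd-dimensional sphere. By the first part it is covered by a product $Z'/S'\times E'$, where $Z'/S'\supset S/S'$ has positive dimension. A sphere cannot be covered by a product of two manifolds of positive dimension, so $\dim E'=0$. The induction hypothesis gives
$$0=(r-\dim E-1)+\operatorname{rank}H-(b-1),$$
that is, $\dim E=\rho$. ∎

Fix a torus $S$ of dimension $b$ with $M^S\ne\emptyset$. By Lemma 3, all components of $M^S$ have the same dimension. Choose invariant complex structures on their normal bundles, and orient the components accordingly. Let $e_F\in H^*(BS)$ be the product of the normal weights at $F$.

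**Lemma 4.** *For every equivariant $f:M\to M$ and every component $F$ of $M^S$,*
$$\deg f=\sum_{F':\,f(F')\subset F}\deg(f:F'\to F)\,\frac{e_F}{e_{F'}}.\tag{1}$$
*In particular, if $f$ preserves every component, then $\deg f=\deg (f|_F)$. Also, $L(f)=L(f|_{M^T})$.*

*Proof.* Let $u\in H^{\dim F}(F)$ have integral $1$, and let $\alpha\in H_S^{\dim M}(M)$ be its equivariant pushforward. Then $\int_Mf^*\alpha=\deg f$. The class $\alpha$ restricts to $ue_F$ on $F$ and to zero on the other components. The localization formula [AB] states that
$$\int_M\gamma=\sum_{F'}\int_{F'}\gamma/e_S(\nu F').$$
Applied to $\gamma=f^*\alpha$, it gives (1).

The last claim is also classical. If $T\neq1$, choose a circle $C\subset T$ with $M^C=M^T$. By the Gysin sequence, for large $j$,
$$L(f)=\operatorname{tr}\bigl(f^*|H_C^{2j}(M)\bigr)-\operatorname{tr}\bigl(f^*|H_C^{2j+1}(M)\bigr).$$
The same holds for $M^T$, and $H_C^*(M)\to H_C^*(M^T)$ is an isomorphism in large degrees. ∎

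## 3. Proof of Theorem A

Now $V$ is Euclidean and the strata are affine subspaces. Write $\vec E$ for the direction space of $E$. Following Püttmann, we dilate the section. Since it need not close up, we first construct a correction term.

By Bieberbach's theorem, the translations in $\Pi$ form a lattice $\Lambda$ of finite index. The finite group $\Pi/\Lambda$ acts affinely on the rational vector space $V/\mathbb Q\Lambda$, so it has a fixed point. We may therefore choose the origin so that $\varphi(0)\in\mathbb Q\Lambda$ for all $\varphi\in\Pi$.

Let $v_E\in E$ be the barycentre of $\Pi_E\cdot0$. There are finitely many vectors $\varphi(0)$ modulo $\Lambda$, and $|\Pi_E|$ divides $|\Pi/\Lambda|$. Hence all the $\varphi(0)$ and $v_E$ have a common denominator with respect to $\Lambda$. Also, $\Lambda\cap\vec E$ spans $\vec E$, because the linear parts of $\Pi_E$ preserve $\Lambda$.

Put $\Gamma_E=(N_G(H)\cap N_G(K_E))/H$.

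**Lemma 5.** *There are an integer $m\ge1$ and a linear map $\xi$ from $V$ to an abelian subalgebra of $\operatorname{Lie}\Gamma$ such that:*

1. $\exp\xi(\lambda)=\theta(\lambda)$ *for* $\lambda\in m\Lambda$;
2. $\operatorname{Ad}_{\theta(\varphi)}\circ\,\xi=\xi\circ d\varphi$ *for* $\varphi\in\Pi$;
3. $\xi(\vec E)\subset\operatorname{Lie}\Gamma_E$ *for every stratum* $E$.

*Proof.* Let $B$ be the closure of $\theta(\Lambda)$, a compact abelian Lie group. Let $X$ be the set of homomorphisms $\chi:\Lambda\to B$ satisfying
$$\theta(\varphi)\chi(\lambda)\theta(\varphi)^{-1}=\chi(d\varphi\,\lambda),\qquad\chi(\Lambda\cap\vec E)\subset\Gamma_E$$
for all $\varphi,\lambda,E$. It is a closed subgroup of $\operatorname{Hom}(\Lambda,B)\cong B^r$, hence a compact Lie group. It contains $\theta|_\Lambda$, since an element of $G$ that preserves $\sigma(E)$ normalizes $K_E$.

Some power $(\theta|_\Lambda)^m$ lies in $X^0$, so it equals $\chi_1$ for a one-parameter subgroup $\chi_t$ of $X$. Write $\chi_t(\lambda)=\exp(tm\,\xi(\lambda))$ and extend $\xi$ linearly. Setting $t=1$ gives the first property. Differentiating the conditions that define $X$ gives the other two. ∎

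**Construction.** Choose $N$ so that all $N\varphi(0)$ and $Nv_E$ lie in $m\Lambda$. For $k\equiv1\pmod N$, define
$$f_k(x)=\exp\bigl((1-k)\xi(x)\bigr)\,\sigma(kx).$$

Let $\varphi(x)=Ax+a$ belong to $\Pi$. Then $k\varphi(x)=\varphi(kx)+(k-1)a$, and $(k-1)a\in m\Lambda$. The first two parts of Lemma 5 give
$$f_k(\varphi x)=\exp\bigl((1-k)\xi(Ax)\bigr)\,\theta(\varphi)\,\sigma(kx)=\theta(\varphi)f_k(x).$$
Similarly, since $(k-1)v_E\in m\Lambda$, for $u\in\vec E$ we have
$$f_k(v_E+u)=\exp\bigl((1-k)\xi(u)\bigr)\,\sigma(v_E+ku).\tag{2}$$
By the third part of Lemma 5, this point is fixed by $K_E$. Lemma 2 therefore defines an equivariant map
$$\psi_k(g\sigma(x))=gf_k(x).$$
The identity $(1-l)+(1-k)l=1-kl$ shows that $\psi_k\psi_l=\psi_{kl}$.

**Degree.** Let $F$ be any component of $M^S$. Since $\psi_k$ is equivariant, we may conjugate $(S,F)$ as in Lemma 3.

The Lie algebra of $N_G(K_E)$ is $\mathfrak k_E\oplus(\mathfrak k_E^\perp)^{K_E}$, and the two summands commute. For $u\in\vec E$, let $\xi'(u)$ be the second component of a lift of $\xi(u)$. It is linear in $u$, and it lies in $\mathfrak z$ because $S\subset K_E$. On $M^{K_E}$, the elements $\exp\xi(u)$ and $\exp\xi'(u)$ act in the same way.

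By (2), $\psi_k$ preserves $F$ and lifts under $q$ to
$$(zS,\;v_E+u)\longmapsto\bigl(z\exp((1-k)\xi'(u))S,\;v_E+ku\bigr).$$
The differential of this map is block triangular with determinant $k^\rho$. So $\psi_k|_F$ multiplies the volume form of $F$ by $k^\rho$. Lemma 4 gives $\deg\psi_k=k^\rho$.

**Lefschetz number.** If $b<\operatorname{rank}G$, then $M^T$ is empty and $L(\psi_k)=0$. Otherwise take $S=Z=T$. Each component $F$ of $M^T$ is then a closed flat manifold covered by a stratum $E$, and $\psi_k|_F$ lifts to a homothety of ratio $k$. Harmonic forms on a closed flat manifold are parallel. Therefore
$$\psi_k^*=k^j\quad\text{on }H^j(M^T).\tag{3}$$
Lemma 4 completes the proof. ∎

**Recovering Püttmann's theorem.** Suppose $M/G=[0,1]$ and $W$ is finite. Then $\Lambda=2\mathbb Z$, and we can take $m=|W|/2$, $\xi=0$ and $N=|W|$. Our maps are then his.

We have $\rho=1$ exactly when both spheres $K_i/H$ have even dimension, that is, when both codimensions are odd. In that case $M^T$ consists of $\chi(G/H)/|W|$ closed normal geodesics. Otherwise $\rho=0$, and $M^T$ consists of $\chi(M)$ points. This gives his formulas.

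## 4. Proof of Theorem B

Suppose $\rho=0$. By Lemma 3, every component of $M^S$ is a single $Z/S$-orbit. Give these orbits the metrics induced by one bi-invariant metric on $Z/S$. A $Z$-equivariant map $F'\to F$ is then a local isometry, so it has degree $\pm\operatorname{vol}F'/\operatorname{vol}F$.

Hence the right side of (1) takes only finitely many values as $f$ varies. The set of equivariant degrees is thus finite. It is closed under multiplication, so it lies in $\{0,\pm1\}$.

Now suppose $\rho>0$. The hyperpolar case follows from Theorem A. In the spherical case we may assume that $V$ is the unit sphere, so $\Pi$ is finite. Take $S,F,E$ as in Lemma 3. Then $E$ is a great $\rho$-sphere.

Choose three points $x\in E$ with $E_x=E$, and let $Y$ be the union of their $\Pi$-orbits. Choose $\delta>0$ so small that the closed $\delta$-balls about the points of $Y$ are disjoint and meet only strata through their centres. Let $h$ be the affine function with $h(0)=\pi$ and $h(\delta)=\delta$. Define $f:V\to V$ to be the identity outside these balls, and put
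$$f(\exp_x tu)=\exp_x(h(t)u)\qquad(x\in Y,\ |u|=1,\ 0\le t\le\delta).$$

The map $f$ is $\Pi$-equivariant. It preserves every stratum, because a stratum meeting one of the balls is a great sphere of positive dimension through its centre.

A generic point of $E$ outside the balls is its own preimage, with sign $+1$. It has one further preimage under $f|_E$, with sign $-1$, in each ball centred on $E$. So $\deg (f|_E)=1-|Y\cap E|\le-2$.

By Lemma 2, $\sigma f$ defines an equivariant map $\psi$. For every component of $M^S$ we have $\psi q=q\circ(\mathrm{id}\times f)$, where $q$ is the finite covering of Lemma 3. So $\psi$ preserves every component, and Lemma 4 gives $\deg\psi=\deg (f|_E)\le-2$. ∎

## 5. Proof of Theorem C

Here $V=\mathbb R$, and $\Pi$ is generated by the reflections in the integers. Equivariant maps $f$ correspond to paths $c=f\sigma:[0,1]\to M^H$ such that $K_i$ fixes $c(i)$ for $i=0,1$.

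**Lifting the path.** For $a\in\mathbb Z$, the stabilizer of $\sigma(a)$ in $\Gamma$ acts freely from the right on the even-dimensional sphere $K_a/H$. It thus has order at most two, and so it equals $\{1,w_a\}$. At non-integer times the stabilizer is trivial. Consequently
$$\Gamma\times\mathbb R\to C:=\Gamma\sigma(\mathbb R),\qquad(n,t)\mapsto n\sigma(t),$$
is the quotient map of the free, properly discontinuous action $\varphi\cdot(n,t)=(n\theta(\varphi)^{-1},\varphi t)$. In particular it is a covering.

The compact set $C$ contains all $H$-fixed points of principal orbits. Each $(G/K_i)^H$ consists of finitely many $\Gamma$-orbits [Br, II.5.7]. So $C$ is open and closed in $M^H$.

If $c$ does not lie in $C$, then $f$ misses the principal orbits and has degree zero. Otherwise $c$ lifts to a path $(n(t),h(t))$. The numbers $h(0)$ and $h(1)$ are integers, since $c(0)$ and $c(1)$ are non-principal.

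**The degree.** Consider $\Phi:G/H\times\mathbb R\to M$, $(gH,t)\mapsto g\sigma(t)$. The reflection $t\mapsto2a-t$ corresponds to $-\mathrm{id}$ on a normal bundle of odd rank, and this reverses orientation. As in [P1, §3], we can therefore orient $G/H$ so that $\Phi$ preserves orientation at all non-integer times. The identity $\Phi(gw_a,t)=\Phi(g,2a-t)$ then gives $\varepsilon(w_a)=-1$.

After a homotopy with fixed endpoints, $n$ is smooth and $h$ is affine. We have $f\Phi(gH,t)=\Phi(gn(t),h(t))$. Counting the preimages of a principal point gives
$$\deg f=\varepsilon(n(0))\,(h(1)-h(0)).$$
Conversely, any pairs $(n_0,a_0)$ and $(n_1,a_1)$ as in the definition of $D$ can be joined by a path in $\Gamma\times\mathbb R$. This path defines an equivariant map. The first assertion follows.

**The structure of $D$.** Translation by $2$ is mapped by $\theta$ to $w_1w_0$. Replacing $(n_1,a_1)$ by $(n_1(w_1w_0)^{\mp\ell},a_1\pm2\ell)$ shows that $D+2\ell\mathbb Z=D$.

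The element $w_i$ fixes $n_i\sigma(a_i)$, so $w_i=n_iw_{a_i}n_i^{-1}$. Hence, in $\pi_0\Gamma$, the element $w_1w_0$ is conjugate to $w_{a_1}w_{a_0}=(w_1w_0)^{a_1-a_0}$. These elements have the same order, so $a_1-a_0$ is prime to $\ell$.

Finally, suppose $c(i)=\sigma(i)$ for $i=0,1$. The lift starting at $(1,0)$ ends at $(\theta(\varphi)^{-1},\varphi(1))$ for some $\varphi$ with $\theta(\varphi)\in\Gamma^0$, and every such $\varphi$ occurs. Since $\varepsilon(w_a)=-1$, these $\varphi$ are exactly the translations in $2\ell\mathbb Z$. The corresponding degrees $\varphi(1)$ form the set $1+2\ell\mathbb Z$. ∎

## 6. Proof of Theorem D

We first show that the Cartan model
$$\Omega_G(M)=(\mathbb R[\mathfrak g]\otimes\Omega(M))^G$$
is formal as an algebra over $R=\mathbb R[\mathfrak g]^G=H^*(BG)$. We then apply Poincaré duality. This kind of formality is studied in [Li, AZ]. The use of duality in Koszul homology is in the spirit of [AG].

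### Step 1. A model on the section

For a stratum $E$, put $A_E=\mathbb R[\mathfrak k_E]^{K_E}=H^*(BK_E)$. For $E\subset E'$ there is a restriction map $A_E\to A_{E'}$. The group $\Pi$ acts on this system by conjugation. The subgroup $\Pi_E$ acts trivially on $A_E$, and $\Pi(E)$ acts through the finite group $\pi_0N_G(K_E)$.

For an invariant open set $O\subset M$, let $\mathcal C(O)$ consist, in each total degree, of the $\Pi$-invariant families
$$\omega_E\in A_E\otimes\Omega(E\cap\sigma^{-1}O)$$
that are *compatible*. This means that, for $E\subset E'$, the forms $\omega_E$ and $\omega_{E'}$ have the same image in $A_{E'}\otimes\Omega(E\cap\sigma^{-1}O)$. The differential is $1\otimes d$.

Restricting polynomials to $\mathfrak k_E$ and forms to $E$ defines a map of $R$-algebras
$$\mathrm{res}:\Omega_G(O)\to\mathcal C(O).$$
It commutes with the differentials, because the action fields of $\mathfrak k_E$ vanish along $\sigma(E)$.

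**Lemma 6.** *The map $\mathrm{res}$ is a quasi-isomorphism.*

*Proof.* Both sides are complexes of sheaves on $M/G$. These sheaves are fine, by invariant partitions of unity. So it suffices to treat tubes $O=G\cdot\exp U$, where $U$ is a small convex invariant neighbourhood of $0$ in $\nu_x$. For a tube, restriction to $\sigma(x)$ identifies $H_G^*(O)$ with $A_{E_x}$.

In normal coordinates, $\mathcal C(O)$ consists of the $\Pi_x$-invariant compatible families on $U\cap T_xV$. The strata there are linear subspaces containing $T_xE_x$. The radial homotopy operator of the Poincaré lemma commutes with $\Pi_x$ and with restriction to linear subspaces. So the cohomology of $\mathcal C(O)$ consists of the invariant compatible families of constants. Such a family is given by an arbitrary element of $A_{E_x}$ and its restrictions. Under these identifications, $\mathrm{res}$ induces the identity. ∎

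### Step 2. An extension property

Let $J_E$ be the space of $\Pi_E$-invariant families $(a_{E'})_{E'\supsetneq E}$, with $a_{E'}\in A_{E'}$, that are compatible under restriction.

**Lemma 7.** *The restriction map $A_E\to J_E$ is surjective.*

*Proof.* We may assume $E\ne V$. Write $E=E_x$, $K=K_x$ and $\nu_x=T_xE\oplus\nu'$, and put $p=\dim\nu'$. For small balls $B\subset T_xE$ and $B'\subset\nu'$, let
$$O=G\cdot\exp\bigl(B\times(B'\smallsetminus0)\bigr).$$
Near $x$, the strata meeting $\sigma^{-1}O$ are exactly those that properly contain $E$. Hence an element $a\in J_E$ of degree $2i$ defines a cocycle in $\mathcal C(O)$ of form degree zero. By Lemma 6, it gives a class
$$[a]\in H_G^{2i}(O)=H_K^{2i}(S^{p-1}).$$

The map $\iota=(\mathrm{id},-\mathrm{id})$ on $T_xE\oplus\nu'$ induces an equivariant involution of $O$. It preserves $T_xV$ and each $T_xE'$. So it acts on $\mathcal C(O)$ compatibly with $\mathrm{res}$, and it fixes $a$. Thus $\iota^*[a]=[a]$.

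Consider the Gysin sequence, where $\mathfrak o$ is the orientation system of $\nu'$:
$$H^{2i}(BK)\longrightarrow H_K^{2i}(S^{p-1})\xrightarrow{\ \int\ }H^{2i-p+1}(BK;\mathfrak o).$$
If $p$ is even, the last group vanishes, since it embeds in $H^{\rm odd}(BK^0)=0$. If $p$ is odd, then $\iota$ reverses the orientation of the fibres, so $\int[a]=-\int[a]=0$. In both cases $[a]$ comes from some $a_E\in H^{2i}(BK)\subset A_E$.

By the computation for tubes in Lemma 6, the image of $a_E$ is represented in $\mathcal C(O)$ by the family of its restrictions. This family differs from $a$ by a coboundary of form degree zero. Such a coboundary is zero, so $a_E$ restricts to $a$. ∎

### Step 3. Formality

Put $\mathcal C=\mathcal C(M)$. Let $\mathcal P\subset\mathcal C$ consist of the families in which every $\omega_E$ is parallel. This is an $R$-subalgebra with zero differential.

**Lemma 8.** *The inclusion $\mathcal P\subset\mathcal C$ is a quasi-isomorphism.*

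*Proof.* Let $I_E=\ker(A_E\to J_E)$. Filter $\mathcal C$ by the subcomplexes
$$\mathcal C_i=\{\omega:\omega_E=0\text{ whenever }\dim E>i\}.$$
By compatibility, taking components gives an injection
$$\mathcal C_i/\mathcal C_{i-1}\longrightarrow\bigoplus_E\bigl(I_E\otimes\Omega(E)\bigr)^{\Pi(E)},\tag{4}$$
where $E$ runs over the $i$-dimensional strata modulo $\Pi$.

We claim that (4) is onto. By Lemma 7 and averaging over finite groups, there is a $\Pi$-equivariant family of graded linear right inverses $s_E:J_E\to A_E$. An element of the right side of (4) prescribes $\omega_E$ for $\dim E\ge i$. For smaller strata, define by descending induction on the dimension
$$\omega_E=(s_E\otimes1)\bigl((\omega_{E'}|_E)_{E'\supsetneq E}\bigr).$$
The argument lies in $J_E\otimes\Omega(E)$, by the compatibility and invariance already achieved. The resulting family is invariant and compatible, which proves the claim.

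Strata are totally geodesic, so this procedure preserves parallel forms. Hence (4) is also an isomorphism with $\mathcal P$ in place of $\mathcal C$ and parallel forms in place of $\Omega(E)$.

Let $\Pi'\subset\Pi(E)$ be a normal subgroup of finite index acting trivially on $I_E$. The closed orbifold $E/\Pi'$ has nonnegative curvature operator. Its harmonic forms are therefore exactly its parallel forms, by Bochner's formula [GaM]. By the Hodge theorem for orbifolds [Ba], these forms map isomorphically onto its de Rham cohomology. (For flat or spherical sections, only the classical cases of tori and spheres are needed.)

Now tensor with $I_E$ and take invariants under the finite group $\Pi(E)/\Pi'$. This shows that $\mathcal P\subset\mathcal C$ is a quasi-isomorphism on each quotient of the filtration. The filtration is finite, so the lemma follows. ∎

We have obtained quasi-isomorphisms of differential graded $R$-algebras
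$$\Omega_G(M)\longrightarrow\mathcal C\longleftarrow\mathcal P.$$
In particular $H_G^*(M)\cong\mathcal P$. As a module, $\mathcal P$ embeds in a finite sum of modules $A_E$. These are finitely generated over $R$, of dimension $\operatorname{rank}K_E$. So $\mathcal P$ is finitely generated, of Krull dimension at most $b$.

### Step 4. Depth

Let $R_T=\mathbb R[\mathfrak t]$. Since $G$ is connected, $R_T$ is a finite free $R$-module and $R_T\otimes_R\Omega_G(M)\to\Omega_T(M)$ is a quasi-isomorphism. Hence $\Omega_T(M)$ is joined by quasi-isomorphisms of $R_T$-algebras to $P=R_T\otimes_R\mathcal P$, which has zero differential.

Choose a torus $S\subset T$ of dimension $b$ with $M^S\neq\emptyset$. Put $l=\dim T$ and $c=l-b$. Choose coordinates $t_1,\dots,t_l$ on $\mathfrak t$ with $\mathfrak s=\{t_1=\dots=t_c=0\}$. For a differential graded $R_T$-algebra $Q$, form the Koszul complexes
$$\mathcal K_j(Q)=Q\otimes{\textstyle\bigwedge}(y_1,\dots,y_j),\qquad \deg y_i=1,\quad dy_i=t_i.$$
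These are iterated mapping cones, so $\mathcal K_j$ preserves quasi-isomorphisms.

The module $\Omega_T(M)=R_T\otimes\Omega(M)^T$ is free over $R_T$. Thus $\mathcal K_j(\Omega_T(M))$ maps quasi-isomorphically to $\Omega_T(M)/(t_1,\dots,t_j)$. We obtain algebra isomorphisms
$$H(\mathcal K_c(P))\cong H_S^*(M),\qquad H(\mathcal K_l(P))\cong H^*(M).$$
The inclusion $\mathcal K_c(P)\subset\mathcal K_l(P)$ induces the forgetful map $H_S^*(M)\to H^*(M)$.

Because $P$ has zero differential, the number of factors $y_i$ gives a second grading
$$H^*(M)=\bigoplus_{s\ge0}\mathcal H_s,\qquad\mathcal H_s\mathcal H_{s'}\subset\mathcal H_{s+s'}.$$
Here $\mathcal H_s$ is the $s$-th Koszul homology of $t_1,\dots,t_l$ on $P$. The top cohomology of $M$ is one-dimensional, so it lies in a single $\mathcal H_{s_0}$.

The equivariant Thom class of an $S$-fixed point maps to a generator of the top cohomology. This generator therefore comes from $\mathcal K_c(P)$, and so $s_0\le c$.

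By Poincaré duality, every nonzero class in $\mathcal H_s$ pairs nontrivially with a class in $\mathcal H_{s_0-s}$. Thus $\mathcal H_s=0$ for $s>c$. Koszul homology detects depth [BH, Theorem 1.6.17], so
$$\operatorname{depth}P=l-\max\{s:\mathcal H_s\ne0\}\ge l-c=b.$$

Depth is unchanged under the finite extension $R\subset R_T$. As an $R$-module, $P$ is a finite sum of shifted copies of $\mathcal P$. Hence
$$b\le\operatorname{depth}\mathcal P\le\dim\mathcal P\le b,$$
and $H_G^*(M)$ is Cohen–Macaulay of dimension $b$.

### Step 5. The case of maximal rank

If $b=l$, then $H_G^*(M)$ and $H_T^*(M)$ have maximal depth over polynomial rings, so they are free.

An equivariant map $f$ induces a degree-preserving endomorphism of the graded free module $H_T^*(M)$. The coefficients of its characteristic polynomial have degree zero, so they are real numbers. Reducing modulo $(t_1,\dots,t_l)$ identifies this polynomial with that of $f^*$ on $H^*(M)$. Passing to the fraction field of $R_T$ and applying the localization theorem identifies it with that of $f^*$ on $H^*(M^T)$.

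Taking $f=\mathrm{id}$ gives $\dim H^*(M)=\sum\beta_j$. Taking $f=\psi_k$ and using (3) gives the last assertion of Theorem D. ∎

**Nonorientable manifolds.** If $M$ is not orientable, the action and $\sigma$ lift to the orientation cover $\widetilde M$. The lifted action is polar, with the same $V$ and $b$. The module $H_G^*(M)$ is a nonzero direct summand of $H_G^*(\widetilde M)$, so it too is Cohen–Macaulay of dimension $b$.
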